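# Thermal inclusions: how shake-up lines lower the localization threshold of a central spin model

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-level system coupled with strength $J$ to $N$ localized bits in random fields of strength $W$ is the smallest model of a thermal inclusion in a many-body localized (MBL) system. Resonance counting and exact diagonalization have suggested that, at small fixed $JN/W$, its eigenstates entangle only finitely many bits. Whether higher order processes lower the critical coupling by a logarithm was left open. We prove that they do. The mean number of entangled bits already diverges at
$$J=\frac{W}{N\ln N}\,e^{C\sqrt{\ln\ln N}},$$
and at any fixed $JN/W>0$ it grows faster than every power of $\ln N$. Thus no finite-cluster MBL phase exists on the scale $W/N$. The result concerns the exact eigenstates of the full Hamiltonian, and uses no tree approximation and no assumption of ergodicity or level statistics. The mechanism is a hierarchy of shake-up lines in the spectrum of the central spin.

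## I. INTRODUCTION

Many-body localized systems retain memory of their initial state in a set of localized bits, or l-bits [1]. Their stability is threatened by thermal inclusions, which may absorb nearby l-bits and grow in an avalanche [2,3]. The mathematical understanding of this competition is one-sided. Localization has been established in certain spin chains, mostly under an assumption on level statistics [4], and in the quantum sun model at small coupling [5]. On the delocalized side, the avalanche argument assumes that the growing inclusion is ergodic.

Ponte, Laumann, Huse and Chandran [6] reduced the problem to one central spin coupled equally to $N$ l-bits. From second order resonance counting and diagonalization at $N\le 13$, they found a transition at $J_c\sim W/N$, up to logarithms. Below it, eigenstates occupy finite resonant clusters, and the mean l-bit entanglement entropy obeys $[S_1]=O(1/N)$. The data for $N[S_1]$ collapse onto a function of $JN/W$.

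They also noted that a mapping to the Bethe lattice [7,8] would give $J_c\sim W/(N\ln N)$. That mapping neglects loops and energy correlations, and their numerics could not decide whether the logarithm is present. Related work on central spin models and spin quantum dots is numerical or heuristic [9,10]. On true trees the logarithm is a theorem [11], but the proofs rely on the independence of subtrees, which fails in Fock space.

In this article, we prove the logarithmic suppression for the many-body Hamiltonian itself. If $J_c$ is the coupling up to which $N[S_1]$ stays bounded, then
$$J_c\le \frac{W}{N(\ln N)^{1-o(1)}}. \tag{1}$$
In particular, the collapse found in Ref. [6] fails at large $N$ for every nonzero value of $JN/W$. We know of no earlier rigorous result of this kind for the model. The bound is one-sided: we do not prove localization below this scale, or thermalization above it.

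The proof has two ingredients. The first bounds the entanglement of a test spin from below by the sum of the *amplitudes* of the spectral lines to which it couples. The role of this sum was identified by Crowley and Chandran [12] in a two-level resonance model; our version holds without any knowledge of the bath eigenstates. The second shows that l-bits in weak fields multiply this sum, scale by scale. Shake-up of a spin bath [13], logarithmic resonance counting [14] and spectral averaging [15] are old ideas. What is new is their control in the presence of all the other spins.

We define the model in Sec. II and state the results in Sec. III. Section IV derives them from four estimates, which are proved in the appendices. Section V discusses what remains open.

## II. MODEL

The Hamiltonian of Ref. [6] is
$$H=\sum_{i=1}^N\left(\tfrac12\omega_i\tau^z_i+JA_i\tau_i^z+JB_i\tau_i^x\right). \tag{2}$$
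The $\omega_i$ are independent and uniform on $[-2W,2W]$. The operators $A_i=a_i^0+\vec a_i\cdot\vec\sigma$ and $B_i=b_i^0+\vec b_i\cdot\vec\sigma$ act on the central spin. The vectors $\vec a_i,\vec b_i$ lie in the $xz$ plane, and all coefficients are independent centered Gaussians of variance $1/2$. We write
$$g=JN/W,\qquad \lambda=g\ln N,\qquad \ell=(1+g)\ln N,$$
and use units with $J=1$, so that $W=N/g$.

Without the $B_i$ the model is classical. The central spin sees the field $\vec h=\sum_i\vec a_i\tau_i^z$ and has splitting $\Phi=2|\vec h|\sim\sqrt N$. Define
$$s=\hat h\cdot\vec\sigma,\qquad \sigma^\pm=\tfrac12(1\pm s)\sigma^y .$$
Then $\sigma^y=\sigma^++\sigma^-$ and $[s,\sigma^\pm]=\pm2\sigma^\pm$, and classically $\sigma^\pm$ rotates at frequency $\pm\Phi$.

We denote by $[S_1]$ the entanglement entropy of one l-bit, in bits, averaged over l-bits, samples and all eigenstates. Thus $N[S_1]$ counts the entangled l-bits.

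## III. RESULTS

### A. Number of entangled l-bits

Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line.

**Theorem.** *Let $a=10^{-4}$ and $N\ge C$. If the integer $k\ge0$ satisfies*
$$c\,a^k\lambda\ge1,\qquad N^{a^k}\ge \ell^{\,C}, \tag{3}$$
*then*
$$N[S_1]\ge \frac{c\,g^2}{\ln N}\prod_{j=1}^k\left(c\,a^j\lambda\right). \tag{4}$$

**Corollary.** *For $C\le\lambda\le(\ln N)^{3/2}$,*
$$N[S_1]\ge\frac{\exp(c\ln^2\lambda)}{(\ln N)^3}. \tag{5}$$
*Moreover, $N[S_1]\to\infty$ uniformly in the range*
$$\frac{W}{N\ln N}\,e^{C\sqrt{\ln\ln N}}\le J\le \frac{W}{N^{1-c}}.$$

*Proof.* Take $k=\lfloor \ln\lambda/(2\ln a^{-1})\rfloor$. Then $a^k\ge\lambda^{-1/2}$, so each factor in the product is at least $\lambda^{1/4}$. Also $N^{a^k}\ge\exp[(\ln N)^{1/4}]$, so (3) holds, and (4) gives (5). For $\sqrt{\ln N}\le g\le N^c$, take $k=1$, which gives $N[S_1]\ge cg^3$. ∎

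At fixed $g>0$, Eq. (5) gives $N[S_1]\ge\exp[c(\ln\ln N)^2]$ for large $N$.

### B. Shake-up lines

The following picture is heuristic and is not used in the proof.

An l-bit with $1\ll|\omega_l|\ll\Phi$ is tilted by an angle $\sim s/\omega_l$. When the central spin flips, the tilt reverses, and the l-bit flips too with amplitude $\sim1/\omega_l$. Each line of the central spin therefore acquires a satellite displaced by $\omega_l$.

The total intensity of the satellites is small. The probability of a resonance, however, is linear in the amplitude. Summing over the l-bits with $R<|\omega_l|<R^{1+\delta}$ gives a total amplitude $\sim\delta g\ln R$. Satellites have satellites, so separated frequency windows contribute multiplicatively. This is the product in Eq. (4). The factor $g^2$ is the number of pair resonances counted in Ref. [6].

## IV. RESONANCE ANALYSIS

### A. Preliminaries

We condition on the event that $\|A_i\|,\|B_i\|\le\ln N$ for all $i$. It has probability at least $1/2$, and conditioning preserves independence. We write $\mathbb E$ for the conditioned average.

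The notation $x\prec y$, or $x=O_\prec(y)$, means $|x|\le\ell^Cy$. Under (3), we have $g\prec1$, $W\prec N\prec W$ and $2^{k+2}\le\ell$.

Let $\operatorname{tr}$ be the normalized trace, $\langle X,Y\rangle=\operatorname{tr}X^\dagger Y$, and $\|X\|_p=(\operatorname{tr}|X|^p)^{1/p}$. The operator norm is $\|X\|$, and $\|X\|_{\rm av}^2=\mathbb E\|X\|_2^2$. Heisenberg evolution is $O(t)=e^{iLt}O$ with $L=[H,\cdot\,]$. An operator has *charge* $m$ under l-bit $l$ if $[\tau_l^z,X]=2mX$. Operators with different charges are orthogonal.

**Frequency windows.** Fix a smooth even function $\psi$, nonincreasing in $|\omega|$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Set $\delta=1/240$ and
$$\phi_j(\omega)=\psi(\omega/R_j')-\psi(\omega/R_j),$$
where
$$R_0=W/4,\quad R_0'=W,\qquad R_j=N^{a^j},\quad R_j'=R_j^{1+\delta}\quad(1\le j\le k).$$
By (3), every $R_j$ exceeds any fixed power of $\ell$ that we need. The $\phi_j$ have disjoint supports, $4R_j\le R_j'\le R_j^{1+\delta}$, and $R_j'\le N^{1/8}$ for $j\ge1$.

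Independently for each l-bit, assign $i$ to the class $\mathcal C_j$ with probability $\phi_j(\omega_i)$.

**Frozen l-bits.** An l-bit is *frozen* if its term $B_i\tau_i^x$ is deleted. Let $\mathcal S$ be a deterministic set of at most $\ell$ l-bits, which we remove from the classes, freeze, and give $\omega_i=0$. Let $H_j^{\mathcal S}$ be the Hamiltonian in which $\mathcal C_0,\dots,\mathcal C_j$ are frozen as well. In $H_{-1}^{\mathcal S}$ only $\mathcal S$ is frozen.

We call a Hamiltonian *admissible* if it has this form, with $j$ allowed to depend deterministically on the l-bit. Appendix A proves two estimates on the propagators.

**Lemma 1.** *Let $U$ be generated by an admissible Hamiltonian, and $U_{\rm cl}$ by its fully frozen version. Then*
$$\|U(t)-U_{\rm cl}(t)\|_{\rm av}\prec|t|^{1/2}, \tag{6}$$
$$\|\Phi(t)-\Phi\|_{\rm av}\prec1+|t|,\qquad \|\hat h^\alpha(t)-\hat h^\alpha\|_{\rm av}\prec(1+|t|)N^{-1/4}. \tag{7}$$

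**Lemma 2.** *If $U$ and $U'$ are generated by $H^{\mathcal S}_{j-1}$ and $H_j^{\mathcal S}$, then*
$$\|U(t)-U'(t)\|_{\rm av}\prec(1+|t|)R_j^{-1/12}. \tag{8}$$

**Line sums.** A *probe* of duration $T$ and size $\Lambda$ is an operator-valued function $Y(t)$, supported in $|t|\le T$, such that for all real $t$ and $\nu$,
$$\|Y(t)\|\le\Lambda,\qquad \|\widehat Y(\nu)\|\le1,\qquad \widehat Y(\nu)=\int e^{-i\nu t}Y(t)\,dt .$$
Define
$$X_{T,\Lambda}(O;H)=\sup_Y\left|\int\langle Y(t),O(t)\rangle\,dt\right|, \tag{9}$$
and abbreviate $X_\Lambda=X_{\Lambda,\Lambda}$. A probe can place an operator of unit norm on every resolved line of $O$. So $X$ measures the sum of line amplitudes at resolution $1/T$, without reference to eigenstates.

Three properties follow from the definition.

1. $X$ is a seminorm in $O$, and is unchanged under $O\to O(u)$.
2. If $\|O\|\le1$ and $\Lambda\ge1$, then $X_\Lambda(O)\ge\|O\|_2^2$. To see this, take $Y(t)=O(t)$ on $|t|\le1/2$.
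3. If $Y$ is a probe, so is $YG$ for any fixed contraction $G$. So is any component of $Y$ with definite charges, since that component is an average of unitary conjugates with phases.

### B. First order processes

Single out l-bit 1, and let $n=(1+\tau_1^z)/2$. Let $\bar n$ be its infinite-time average under the full Hamiltonian. Holding all parameters except $\omega=\omega_1$ fixed, put
$$q(\omega)=\|n-\bar n\|_2^2,\qquad P=\int\phi_0(\omega)q(\omega)\,d\omega .$$
Let $L_0$ be the Liouvillian of $H_{-1}^{\{1\}}$, and define
$$X_*=X_{T_*,\infty}\!\left(\phi_0(L_0)\,\tau_1^+B_1;\,H_{-1}^{\{1\}}\right),\qquad T_*=4R_0^{12\delta}.$$

**Proposition 3.** *For every realization of the other parameters,*
$$X_*\le CP\ln N+O_\prec(W^{-1/20}). \tag{10}$$

The left side involves only finite times, while the right side involves exact eigenstates. The proof, in Appendix B, is a contour argument in the complex $\omega$ plane. The resolvent fails to be analytic there by an amount proportional to $q$.

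To pass to the entropy, let $\vec m$ be the Bloch vector of l-bit 1 in an eigenstate. Then $S_1\ge1-|\vec m|^2$. Stationarity of $\tau_1^+$ gives $|\langle\tau_1^+\rangle|\le3\ell/|\omega|$, so $m_x^2+m_y^2\prec W^{-2}$ on the support of $\phi_0$. The eigenstate average of $1-m_z^2$ is at least $4q$. Since $\omega$ has density $1/4W$,
$$N[S_1]\ge\tfrac12 g\,\mathbb EP-O_\prec(1/N). \tag{11}$$

### C. Second and higher order processes

Let $\tau_{\mathcal S}^+=\prod_{i\in\mathcal S}\tau_i^+$. For $0\le j\le k$, define
$$x_j=\mathbb E\,X_{\Lambda_j}(\tau^+_{\mathcal S}\sigma^y;H_j^{\mathcal S}),\qquad|\mathcal S|=j+2,\qquad\Lambda_j=N^{7a^{j+1}} .$$
By exchangeability, the choice of $\mathcal S$ does not matter.

**Proposition 4.** *There is an absolute constant $c_1>0$ such that*
$$\mathbb EX_*\ge c_1g\,x_0-R_0^{-\delta}, \tag{12}$$
$$x_{j-1}\ge c_1a^j\lambda\,x_j-R_j^{-\delta}\qquad(1\le j\le k). \tag{13}$$

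Equation (12) describes the second order process in which the test spin flips together with a partner from $\mathcal C_0$. Equation (13) adds one satellite from $\mathcal C_j$, with gain $g\ln R_j=a^j\lambda$. Both are proved in Appendix C.

### D. Consequences

We now prove the theorem. Property 2 gives $x_k\ge2^{-k-2}$. By (3), with suitable constants, $c_1a^j\lambda\ge2$ and $R_j^{-\delta}\le2^{-k-2}$ for all $j\le k$. Descending induction in (13) then gives
$$x_{j-1}\ge\tfrac12c_1a^j\lambda\,x_j\ge x_j,$$
and hence
$$x_0\ge2^{-k-2}\prod_{j=1}^k\left(\tfrac12c_1a^j\lambda\right).$$

In particular $gx_0\ge\ell^{-2}$. The errors in (10)–(12) are negative powers of $N$ times powers of $\ell$, so they can be absorbed. Those three inequalities give $N[S_1]\ge cg^2x_0/\ln N$, which is (4). ∎

The long-time average of the probability that l-bit 1 has flipped, starting from a random configuration, is $2q$. So Eq. (4) also bounds the long-time mean number of flipped l-bits.

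## V. DISCUSSION

We have shown that higher order processes destroy the finite-cluster phase of the central spin model at every fixed $JN/W$. They do so down to a coupling within a factor $(\ln N)^{o(1)}$ of the Bethe lattice estimate. Second order percolation is therefore not the large-$N$ description of any interval of $JN/W$. Our constants are far from optimal, and the bounds say nothing about $N\le13$, where that description fits the data of Ref. [6].

The theorem has three limitations. It gives no lower bound on $J_c$. It concerns a mean over samples and eigenstates, not a typical value. Finally, divergence of $N[S_1]$ is much weaker than $[S_1]\to1$, so the possibility of an intermediate nonergodic phase remains open.

We close with a speculation, in the spirit of Refs. [2,16]. The splitting $\Phi$ ranges over about $\sqrt N$ windows of width $J$. For very small $g$, a typical sample has a window in which $m\sim\ln N/\ln(1/g)$ l-bits resonate at once. If such a cluster multiplies the number of pair resonances by $2^{m/2}$, it could start an avalanche once $\ln(1/g)\lesssim\sqrt{\ln N}$. The transition would then lie below $W/N$ by more than any power of $\ln N$. We have no proof of this.

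## APPENDIX A: SHORT TIMES AND FREEZING

For a random configuration, $\vec h$ is a planar Gaussian before conditioning. Hence
$$\mathrm{Prob}(\Phi\le N^{1/4})\le CN^{-1/2},\qquad\|\Phi\|_{\rm av}^2\prec N. \tag{A1}$$
Consider an operator that acts on the central spin and flips at most $\ell$ l-bits, all with $\omega_i=0$. Its classical Bohr frequencies lie within $C\ell^2$ of $0$ or $\pm\Phi$.

We use the Dyson series in one coupling $B_i\tau_i^x$, treating all other terms exactly. Take $t>0$. At order $r$, relative to the frozen evolution, $\omega_i$ enters only through $e^{\pm i\omega_i\theta}$, where $\theta\in[0,t]$ is the total time spent flipped. The rest of the integrand has norm at most $\ell^r$. We use $\theta$ as an integration variable in place of the last flip time. The other flip times then occupy a volume at most $t^{r-1}/(r-1)!$.

**Proof of Eq. (6).** The claim is trivial for $t>1/\ell$. Otherwise use
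$$\|U-U_{\rm cl}\|_2^2=2-2\operatorname{Re}\operatorname{tr}U_{\rm cl}^\dagger U,$$
and switch on the couplings one at a time.

When coupling $i$ is switched on, only even orders contribute to the change in the trace. Averaging over $\omega_i$ and the class assignment gives the Fourier transform $\hat\rho(\theta)$ of the density of unfrozen frequencies. This density is a box minus at most $k+1$ smooth windows, so
$$\int_0^1|\hat\rho|\,d\theta\le C(\ln W+k)/W.$$
Each switch therefore changes the mean trace by $O_\prec(t/W)$. The sum over $i$ is $O_\prec(t)$. ∎

**Proof of Eq. (7).** Let $t\le1/\ell$. The operator that flips l-bit $i$ during time $t$ is the sum of the odd orders. In each initial sector of $\tau_i^z$, and up to a phase, it is the Fourier transform in $\theta$ of an operator of norm at most $e\ell$.

By Plancherel's theorem, its mean probability is $O_\prec(1/W)$. Expanding in two couplings and applying Plancherel in both frequencies gives $O_\prec(1/W^2)$ for the probability that two given l-bits both flip. The number $D$ of flipped l-bits thus has mean square $O_\prec(g+g^2)$.

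For a function $G$ of the configuration, $\|G(t)-G\|_2^2$ is the mean square change of $G$ between the initial and final configurations. Since $|\Delta\vec h|\le2\ell D$, the changes of $\vec h$ and $\Phi$ are $O_\prec(1)$. If initially $\Phi>N^{1/4}$, then $|\Delta\hat h|\le4N^{-1/4}|\Delta\vec h|$, and (A1) controls the remaining configurations. The triangle inequality over $\lceil\ell t\rceil$ time steps gives (7). ∎

**Proof of Lemma 2.** Drop the index $j$ and first take $t\le1/\ell$. Starting from $U'$, switch on the couplings of the class one at a time, and follow $\mathbb E\operatorname{tr}U'^\dagger U$. The frequency average now gives
$$\hat\phi(\theta)=\frac1{4W}\int\phi(\omega)e^{i\omega\theta}d\omega,\qquad |\hat\phi(\theta)|\le\frac CW\sum_{r=R,R'}\frac r{(1+r\theta)^4}.$$
Orders four and higher contribute $O_\prec(t^3/W)$ per l-bit. The second order is at most
$$\ell\int_0^tdt'\,\Big\|\int_0^{t'}\hat\phi(\theta)V(-\theta)\,d\theta\Big\|_{\rm av},\qquad V=B_i\tau_i^x .$$
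Here $V$ evolves under an admissible Hamiltonian in which $i$ has been added to $\mathcal S$.

Extending the inner integral to infinity costs $O_\prec(1/WR)$ in total. Replacing the evolution by the classical one costs $O_\prec(R^{-1/2}/W)$, by (6). A classical component of frequency $\nu$ is then multiplied by
$$\chi(\nu)=\int_0^\infty\hat\phi(\theta)e^{-i\nu\theta}d\theta.$$
Because $\phi$ is even and $\phi(0)=0$, we have $\chi(0)=0$. Together with an integration by parts, this gives
$$W|\chi(\nu)|\le C\min(1,|\nu|/R,R'/|\nu|).$$

For $j=0$, use the middle bound and $\|\Phi\|_{\rm av}\prec\sqrt N\prec\sqrt R$. For $j\ge1$, use the middle bound near $\nu=0$ and the last bound near $\pm\Phi$, together with (A1) and $R'\le N^{1/8}$. In both cases the contribution is $O_\prec(R^{-1/2}/W)$.

Summing over l-bits,
$$\|U(t)-U'(t)\|_{\rm av}^2\prec t^3+R^{-1/2}.$$
For $t\le R^{-1/6}$ the norm is $O_\prec(R^{-1/4})$. A general time needs at most $1+|t|R^{1/6}$ such steps, which gives (8). ∎

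## APPENDIX B: FROM SPECTRAL LINES TO EIGENSTATES

Write $\phi=\phi_0$, $T=T_*$, $O=\tau_1^+B_1$, $V=B_1\tau_1^x$ and $K=[n,\cdot\,]$. The full Liouvillian is $L=L_0+\omega K+[V,\cdot\,]$. For $z=\omega+i\eta$ with $\eta\ne0$, set
$$G(z)=(\eta-iL)^{-1},\qquad \mathcal J=iLn=-iO+iO^\dagger,\qquad D=G\mathcal J=\eta Gn-n .$$
Let $G_0$ be the resolvent without $V$. The map $\eta G$ is an average of time evolutions, so $\|D\|_2^2\le q$. Also $\|n(t)-n\|_2\le2\sqrt q$ for all $t$.

Let $Y$ be a probe of duration $T$. We may take it to have charge 1 under l-bit 1. We must bound
$$I=\int\langle Y(t),e^{iL_0t}\phi(L_0)O\rangle\,dt .$$
The entire function $Z(z)=\int e^{-izt}Y(t)^\dagger dt$ has charge $-1$, exponential type at most $T$, and norm at most 1 on the real axis. By the Phragmén–Lindelöf principle and Cauchy's estimate,
$$\|Z\|\le e,\qquad\|dZ/dz\|\le CT\qquad\text{for }|\eta|\le1/T .$$

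Define $f=\operatorname{tr}(ZG\mathcal J)$ and $f_0=\operatorname{tr}(ZG_0\mathcal J)$, and let
$$\Gamma_\eta[f]=\int\phi(\omega)\,[f(\omega-i\eta)-f(\omega+i\eta)]\,d\omega .$$
With $\mathcal D=\partial_\omega+i\partial_\eta$, integration by parts gives, for any smooth $f$,
$$\Big|\frac d{d\eta}\int\phi f\,d\omega\Big|\le\int|\phi'||f|\,d\omega+\int\phi\,|\mathcal Df|\,d\omega. \tag{B1}$$

**1. The frozen resolvent.** Decompose $O=\sum_\nu O_\nu$ into eigenoperators of $L_0$. Then
$$f_0(z)=\sum_\nu\frac{\operatorname{tr}[Z(z)O_\nu]}{z+\nu},$$
so $\Gamma_{0^+}[f_0]=2\pi iI$ and $\mathcal Df_0=0$. By Cauchy–Schwarz, $\int|\phi'||f_0|\prec(W|\eta|)^{-1/2}$. Thus (B1) gives
$$\Gamma_{1/T}[f_0]=2\pi iI+O_\prec(W^{-1/2}).$$

**2. Restoring the coupling.** At $|\eta|=1/T$, the resolvent identity gives
$$f-f_0=\operatorname{tr}(ZG_0\,i[V,D]).$$
By charge conservation, only the blocks of $D$ diagonal in $n$ contribute. Since $0\le\eta Gn\le1$, these two blocks have opposite definite signs. Their combined trace norm is $2|\operatorname{tr}nD|=2\|D\|_2^2$, as one sees from the spectral decomposition of $L$. Therefore
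$$|f-f_0|\le CT\ell\,\|D\|_2^2\le CT\ell(1+2T\ell)^2\|G_0\mathcal J\|_2^2 .$$

Now $\phi$ vanishes for $|\omega|<W/4$, and $\|L_0O\|_2^2\prec N$, because the terms from different l-bits are orthogonal. Splitting the frequencies at $|\nu|=W/8$ gives
$$\int\phi\,\|G_0\mathcal J\|_2^2\,d\omega\prec\frac1W+\frac{TN}{W^2}.$$
Hence $\Gamma_{1/T}[f]-\Gamma_{1/T}[f_0]=O_\prec(T^4/W)$.

**3. Descent toward the real axis.** Differentiating the resolvent gives $\mathcal DG=iG(K-1)G$. Let $G^{\mathsf T}=(\eta+iL)^{-1}$. Then
$$\mathcal Df=-i\operatorname{tr}\big[\big((K+1)G^{\mathsf T}Z\big)D\big].$$
For $Z_t=e^{iLt}Z$ we have $[n(t),Z_t]=-Z_t$, so $(K+1)Z_t=[n-n(t),Z_t]$. It follows that
$$\|(K+1)G^{\mathsf T}Z\|_2\le C\sqrt q/|\eta|, \tag{B2}$$
and $|\mathcal Df|\le Cq/|\eta|$. Since $|f|\le e$, Eq. (B1) with $\epsilon=N^{-3}$ gives
$$|\Gamma_{1/T}[f]-\Gamma_\epsilon[f]|\le CP\ln N+C/T.$$

**4. The last strip.** Replacing $Z(\omega\pm i\epsilon)$ by $Z(\omega)$ changes $\Gamma_\epsilon[f]$ by $O(\epsilon TW)$. The jump of $G$ across the strip is $2\epsilon/(\epsilon^2+L^2)$, and $\mathcal J=iL(n-\bar n)$. Thus
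$$|\Gamma_\epsilon[f]|\le C\epsilon TW+2\sqrt P\left(\int\phi\,\epsilon^2\|G(\omega+i\epsilon)Z(\omega)^\dagger\|_2^2\,d\omega\right)^{1/2}. \tag{B3}$$

Put $Z^\sharp(z)=Z(\bar z)^\dagger$ and $u=\operatorname{tr}(ZGZ^\sharp)$. The factor multiplying $\phi$ in (B3) equals $\epsilon\operatorname{Re}u(\omega+i\epsilon)+O(\epsilon T)$. We have $|u|\le C/\eta$.

The eigenvalues of $K-1$ are integers, so each is bounded in modulus by its square. Decomposing into charges gives
$$|\mathcal Du|\le\|(K+1)G^{\mathsf T}Z\|_2\,\|(K-1)GZ^\sharp\|_2\le Cq/\eta^2,$$
where the second factor is bounded exactly as in (B2).

Integrating (B1) for $u$ from $\eta=1/T$ down to $\epsilon$ bounds the integral in (B3) by $C(P+\epsilon TW)$. Hence $|\Gamma_\epsilon[f]|\le C(P+\epsilon TW)$.

Adding the four steps, with $T=4(W/4)^{1/20}$, proves Proposition 3. ∎

## APPENDIX C: ADDING A SATELLITE

We prove (12) and (13) together. Fix $0\le j\le k$ and $|\mathcal S|=j+1$. Write $H=H_{j-1}^{\mathcal S}$ and $H'=H_j^{\mathcal S}$, and drop the index on $\phi,R,R',\mathcal C,\Lambda$. Set $T=R^{12\delta}$, and note that $\Lambda\le R^\delta$. Let $O=\tau_{\mathcal S}^+o$, with the following choices:

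- For $j=0$: $\mathcal S=\{1\}$, $o=B_1$ and $\varepsilon=0$.
- For $j\ge1$: $o=\sigma^y$ and $\varepsilon=\pm1$, to be chosen at the end.

The number $M=|\mathcal C|$ is binomial with mean at most $gR'$. So $\mathbb EM\prec R'$ and $\mathbb EM^2\prec R'^2$.

### 1. Isolating the satellites

Define $\kappa$ by $\int\kappa(u)e^{i\nu u}du=\phi(\nu)$. It satisfies $\int|\kappa||u|^pdu\le CR^{-p}$ for $0\le p\le2$. Using the evolution under $H$, put
$$F=\int\kappa(u)\,O(u)\,e^{-i\varepsilon\Phi u}\,du .$$
For $j=0$, this is the operator that appears in $X_*$.

Under classical evolution, a component of frequency $\nu$ is multiplied by $\phi(\nu-\varepsilon\Phi)$. For $j\ge1$ this vanishes unless $\Phi\le N^{1/4}$. For $j=0$ it vanishes unless $\Phi\ge R/2$. Equations (6) and (A1) therefore give
$$\|F\|_{\rm av}\prec R^{-1/2}. \tag{C1}$$

Let $F_l$ be the component of $F$ with charge 1 under $l$. We claim that, conditionally on $l\in\mathcal C$ and on $\omega_l$,
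$$\Big\|F_l-\frac{\phi(\omega_l)}{\omega_l}Q_l\Big\|_{\rm av}\prec R^{-3/2}, \tag{C2}$$
where
$$Q_l=\tau_l^+\tau_{\mathcal S}^+\times\begin{cases}[B_l,B_1],&j=0,\\ 2\varepsilon\,\sigma^\varepsilon\,(\vec b_l\cdot\hat h),&j\ge1.\end{cases}$$

To prove this, expand $O(u)$ in $B_l\tau_l^x$. The raising part of the first order term is
$$i\int_0^ue^{i\omega_lv}\,[(\tau_l^+B_l)(v),O(u)]\,dv ,$$
with evolution under $H_{j-1}^{\mathcal S\cup\{l\}}$. The remainder is $O_\prec(u^2)$.

Replacing this evolution by the classical one costs $O_\prec(|u|^{3/2})$, by (6). Moving the raising operators to the left costs a further $O_\prec(u^2)$, because their commutators with the classical Hamiltonian and with $\vec h\cdot\vec\sigma$ are $O_\prec(1)$. Up to the error in (C2), $F_l$ thus equals
$$\tau_l^+\tau^+_{\mathcal S}\;i\int du\,\kappa(u)\int_0^udv\,e^{i\omega_lv}\,[B_l(v),o(u)]\,e^{-i\varepsilon\Phi u},$$
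where $B_l$ and $o$ now evolve under $\vec h\cdot\vec\sigma$ alone. The integrals follow from
$$i\int du\,\kappa(u)e^{i\beta u}\int_0^ue^{i(\omega+\alpha)v}dv=\frac{\phi(\omega+\alpha+\beta)-\phi(\beta)}{\omega+\alpha}. \tag{C3}$$

For $j=0$, neglecting the precession costs $O_\prec(\sqrt N/R^2)=O_\prec(R^{-3/2})$. Then (C3) with $\alpha=\beta=0$ gives (C2).

For $j\ge1$, the frequencies are $\alpha\in\{0,\pm\Phi\}$ and $\beta\in\{0,-2\varepsilon\Phi\}$. Suppose $\Phi>N^{1/4}$. The terms with $\alpha\ne0$ are $O_\prec(N^{-1/4})$, and the term with $\alpha=0$, $\beta\ne0$ vanishes. The remaining term contains $[(\vec b_l\cdot\hat h)s,\sigma^\varepsilon]$ and gives $Q_l$. Configurations with $\Phi\le N^{1/4}$ contribute $O_\prec(N^{-1/4})$ by (A1). Since $N^{-1/4}\le R^{-3/2}$, (C2) follows.

### 2. Constructing the probe

Condition on everything except the values of $\omega_l$ for $l\in\mathcal C$. These values are then independent, with density $\phi/\!\int\!\phi\le1/R'$.

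Let $\alpha_t$ be the evolution under $H'-\sum_{l\in\mathcal C}\omega_l\tau_l^z/2$. It does not depend on these frequencies, and it preserves all charges in $\mathcal C$. On $Q_l$ it agrees with the evolution under $H_j^{\mathcal S\cup\{l\}}$.

Choose a probe $Y_l$ of duration and size $\Lambda$ whose pairing with $\alpha_tQ_l$ is
$$X_l=X_\Lambda(Q_l;H_j^{\mathcal S\cup\{l\}}).$$
We suppress an arbitrarily small loss in attaining the supremum. By property 3, $Y_l$ may have charge 1 under $l$ and charge 0 under the rest of $\mathcal C$. Sharpen it in frequency by setting
$$\widetilde Y_l(t)=\frac1{2T}\int_{-T}^T\alpha_v\big(Y_l(t-v)\big)\,dv .$$
This is a probe with the same charges and the same pairing. Its duration is $2T$ and its size is $\Lambda^2/T$. Now define
$$Y(t)=\sum_{l\in\mathcal C}\operatorname{sgn}(\omega_l)\,e^{i\omega_lt}\,\widetilde Y_l(t).$$

Pair $Y$ with $F$ evolved under $H'$. The phases cancel, and (C2) shows that the mean pairing is
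$$\mathbb E\sum_{l\in\mathcal C}\frac{\phi(\omega_l)}{|\omega_l|}X_l+O_\prec(\Lambda^2R'R^{-3/2}).$$
The quantity $X_l$ does not depend on $\omega_l$ or on the class assignment of $l$. The main term therefore equals
$$\frac{N-|\mathcal S|}{4W}\int\frac{\phi(\omega)^2}{|\omega|}d\omega\;\mathbb EX_l\;\ge\;\frac g4\ln\frac{R'}{2R}\;\mathbb EX_l. \tag{C4}$$

### 3. Unfreezing the class

Charge conservation leaves at most $M$ terms in $\|Y\|_2^2$ and $2M^2$ terms in $\|Y\|_4^4$. Hence both norms are at most $2\sqrt M\Lambda^2/T$.

Changing the evolution of $F$ from $H'$ to $H$ changes the integrand of the pairing by at most
$$2\|Y\|_4\,\|U-U'\|_4\,\|F\|_2.$$
Use $\|U-U'\|_4^4\le4\|U-U'\|_2^2$, Hölder's inequality, (8) and (C1). The mean pairing changes by
$$O_\prec\big(\Lambda^2T^{1/2}(R'/R)^{1/2}R^{-1/24}\big).$$

### 4. Removing overlapping lines

The function $Y$ is not yet a probe, because different satellites can overlap. We truncate it, much as in inequalities for sums of independent variables [17].

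Write $\widehat Y=\sum_lZ_l$, where $Z_l$ is the Fourier transform of $\operatorname{sgn}(\omega_l)\widetilde Y_l$ evaluated at $\nu-\omega_l$. Each $Z_l$ is a contraction. Let
$$\widehat Y^{\,b}=\widehat Y\,\mathbf 1(|\widehat Y|>2).$$

The off-diagonal terms $Z_l^\dagger Z_{l'}$ in $\widehat Y^\dagger\widehat Y$ are mutually orthogonal. The diagonal sum $\sum_lZ_l^\dagger Z_l$ has the same nonzero eigenvalues as the block matrix $(Z_lZ_{l'}^\dagger)$, whose block diagonal is a contraction. For Hermitian $E$, the norm $\|(E-1)_+\|_2$ is the distance from $E$ to the set of operators bounded above by 1. Using these facts and $x\le(x-1)^2$ for $x\ge4$, we obtain
$$\|\widehat Y^{\,b}\|_2^2\le2\sum_{l\ne l'}\left(\|Z_l^\dagger Z_{l'}\|_2^2+\|Z_lZ_{l'}^\dagger\|_2^2\right).$$

By Plancherel, $\int Z_l^\dagger Z_l\,d\nu$ and $\int Z_lZ_l^\dagger\,d\nu$ have operator norm at most $C\Lambda^4/T$. Averaging over the independent shifts $\omega_l$ gives
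$$\mathbb E\int\|\widehat Y^{\,b}\|_2^2\,d\nu\prec R'\Lambda^8/T^2. \tag{C5}$$

Let $Y^b$ be the inverse transform of $\widehat Y^{\,b}$, and define
$$Y^\circ(t)=\psi(t/2T)\,[Y(t)-Y^b(t)].$$
It has duration $4T$. Its transform is a convolution of $\widehat Y-\widehat Y^{\,b}$ with a kernel of bounded integral, and so has norm at most $C$. Also,
$$\int\|Y^\circ\|_2^2\,dt\le4M\Lambda^4/T. \tag{C6}$$
By (C1) and (C5), replacing $Y$ by $Y^\circ$ changes the mean pairing by
$$O_\prec\big(\Lambda^4T^{-1/2}(R'/R)^{1/2}\big).$$

To bound the size, use the polar decomposition to write $\widehat Y^{\,b}=\widehat Y\Theta\widehat Y$ with $\|\Theta\|\le1/2$. The operator Cauchy–Schwarz inequality and Plancherel give
$$\|Y^b(t)\|\le\tfrac12\int\|Y(t')\|^2dt'\le2M^2\Lambda^4/T .$$
Set $Y^\circ=0$ if $M>R^3$. By (C6), this costs $O_\prec(\Lambda^2R'R^{-3/2})$. Now $Y^\circ/C$ is a probe of duration $4T$ and size at most $R^7$.

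### 5. Completing the recursion

For $j=0$, the pairing of $Y^\circ$ with $F(t)$ is at most $CX_*$ by definition.

For $j\ge1$, we have
$$F(t)=\int\kappa(u)\,O(t+u)\,e^{-i\varepsilon\Phi(t)u}\,du .$$
By (7) and (C6), replacing $\Phi(t)$ with $\Phi$ costs $O_\prec(\Lambda^2TR'^{1/2}/R)$. The factor $e^{-i\varepsilon\Phi u}$ can then be absorbed in the probe, and the time shift $u$ removed by property 1. Since $R^7=\Lambda_{j-1}$, the mean of the resulting pairing is at most $Cx_{j-1}$.

It remains to compare $\mathbb EX_l$ with $x_j$. The frozen Hamiltonian does not depend on $B_l$.

For $j=0$ it does not depend on $B_1$ either. Since $[B_l,B_1]=2i(\vec b_l\times\vec b_1)_y\,\sigma^y$, we get $\mathbb EX_l\ge cx_0$.

For $j\ge1$, put $O_\varepsilon=\tau^+_{\mathcal S\cup\{l\}}\sigma^\varepsilon$. Choose $\varepsilon$ so that $\mathbb EX_\Lambda(O_\varepsilon)\ge x_j/2$, which is possible because $\sigma^y=\sigma^++\sigma^-$. Multiply $Q_l$ by $\operatorname{sgn}b_l^\alpha$ and average over $B_l$. Convexity gives
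$$\mathbb EX_l\ge c\,\mathbb EX_\Lambda(O_\varepsilon\hat h^\alpha),\qquad\alpha=x,z .$$
Now write $O_\varepsilon=\sum_\alpha(O_\varepsilon\hat h^\alpha)\hat h^\alpha$, and absorb the last factor in the probe using (7). This gives
$$\mathbb EX_l\ge cx_j-O_\prec(\Lambda^3N^{-1/4}).$$

Finally, use $\Lambda\le R^\delta$, $R'\le R^{1+\delta}$, $T=R^{12\delta}$ and $10\delta=1/24$. The errors are bounded, up to powers of $\ell$, as follows.

| Source | Bound |
|---|---|
| Satellite amplitude, and $M>R^3$ | $R^{3\delta-1/2}$ |
| Unfreezing | $R^{-3\delta/2}$ |
| Overlapping lines | $R^{-3\delta/2}$ |
| Motion of $\Phi$ | $R^{29\delta/2-1/2}$ |
| Motion of $\hat h$ | $R^{3\delta-2}$ |

By (3), their total, including constants, is at most $R^{-\delta}$. The logarithm in (C4) equals $\ln2$ for $j=0$, and is at least $\tfrac12\delta a^j\ln N$ for $j\ge1$. This proves (12) and (13). ∎
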